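\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[The existence criterion for regular Gabor frames]
{A short proof of the existence criterion \\ for regular Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Dios Pont, Liehr and Taylor proved that a lattice containing $L\times L^*$
with index $N$, where $L\subset\R^d$ is a rational lattice, carries a Gabor
frame with $r$ windows whose Zak transforms are continuous if and only if
$rN>d$, and that it then carries a Parseval frame with Schwartz windows. We
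give a short proof of the full theorem by calculus and Fourier series. For
sufficiency, we write down the windows in closed form and verify the frame
property by the pigeonhole principle, with no generic choice or dimension
count. Necessity follows from one integration of a periodic differential form.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
A point $\lambda=(a,b)\in\R^d\times\R^d$ acts on $L^2(\R^d)$ by
$\pi(\lambda)g(t):=e^{2\pi i\,b\cdot t}g(t-a)$. Given
$\Lambda\subset\R^{2d}$, we write
$\mathbf G(g,\Lambda):=(\pi(\lambda)g)_{\lambda\in\Lambda}$ for the Gabor
system with window $g$. A union $\bigcup_{\ell=1}^r\mathbf G(g_\ell,\Lambda)$,
counted with multiplicity, is a frame if for some $c,C>0$
$$
c\|f\|^2\le\sum_{\ell=1}^r\sum_{\lambda\in\Lambda}
|\langle f,\pi(\lambda)g_\ell\rangle|^2\le C\|f\|^2,
\qquad f\in L^2(\R^d).
$$
It is a Parseval frame if one can take $c=C=1$.

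\subsection{}
By a theorem of Bekka \cite{Bekka}, every lattice of density $D(\Lambda)\ge1$
carries a Gabor frame with one window in $L^2(\R^d)$. It was long open whether
$D(\Lambda)>1$ allows a window in the Schwartz space $\mathcal S(\R^d)$
\cite[p.~225]{Gro11}. This is so for $d=1$ \cite{Lyu,SW} and for non-rational
lattices \cite{JL,ETV}. De Dios Pont, Liehr and Taylor showed that it fails in
general. Their obstruction applies to the class
$C_Z(\R^d)\supset\mathcal S(\R^d)$ of those $f\in L^2(\R^d)$ whose Zak
transform
$$
Zf(u,v):=\sum_{n\in\Z^d}f(u-n)e^{2\pi i\,n\cdot v}
$$
agrees almost everywhere with a continuous function on $\R^d\times\R^d$.

\begin{theorem}[{\cite[Theorem 1.1]{DLT}}]\label{thm:conj}
In each dimension $d>1$, some lattice $\Lambda\subset\R^{2d}$ with
$D(\Lambda)>1$ carries no frame $\mathbf G(g,\Lambda)$ with $g\in C_Z(\R^d)$.
\end{theorem}

They deduce this from their main theorem, which is the following criterion.
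The purpose of this note is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{DLT}}]\label{thm:main}
Let $d,r,N\in\N$ and $A\in\mathrm{GL}_d(\Q)$, and put $L=A\Z^d$ and
$L^*=A^{-T}\Z^d$. For a lattice $\Lambda\supseteq L\times L^*$ with
$[\Lambda:L\times L^*]=N$, the following statements are equivalent.
\begin{enumerate}
\item $\bigcup_{\ell=1}^r\mathbf G(g_\ell,\Lambda)$ is a frame for some
$g_1,\dots,g_r\in C_Z(\R^d)$.
\item $rN>d$.
\item $\bigcup_{\ell=1}^r\mathbf G(g_\ell,\Lambda)$ is a Parseval frame for
some $g_1,\dots,g_r\in\mathcal S(\R^d)$.
\end{enumerate}
\end{theorem}

\subsection{}
The existence of Schwartz windows for $rN>d$ was first obtained by Enstad,
Thiel and Vilalta \cite[Theorem D]{ETV}, from the comparison theory of
projections in $C^*$-algebras. The proof in \cite{DLT} covers a fundamental
domain by small balls, builds an interpolating family of bump functions,
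parametrizes the bad linear combinations by means of invertible minors, and
discards them by Sard's theorem. Caragea and Pfander \cite{CP} also use an
interpolating family and a dimension count. For separable lattices, Caragea,
Kolountzakis and Pfander \cite{CKP} obtain compactly supported windows from a
theorem on tilings and packings.

The necessity of $rN>d$ rests on a common zero theorem, which is proved in
\cite{DLT} with Chern classes, the Whitney product formula and the curvature
of a line bundle. A second proof, described by its authors as lengthy but
elementary, is given in \cite{CP}. The papers \cite{CKP,CP} also extend the
criterion for Schwartz windows to all lattices. We do not treat that extension.

\subsection{}
As in \cite{DLT}, both directions come from a statement about zeros. A
function $s$ on $\R^d\times\R^d$ is \emph{quasiperiodic} if
$$
s(u+n,v+m)=e^{2\pi i\,n\cdot v}s(u,v),\qquad n,m\in\Z^d.
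$$
We write points of $\R^{2d}$ as $x=(u,v)=(x_1,\dots,x_{2d})$. Let
$\varphi(t)=e^{-1/(1-t^2)}$ for $|t|<1$ and $\varphi(t)=0$ otherwise, and
regard the Zak transform of $\varphi$ as a smooth function on $\C$:
$$
\theta(a+ib):=\sum_{n\in\Z}\varphi(a-n)e^{2\pi i nb},\qquad a,b\in\R.
$$
For $q\in\N$ define
\begin{equation}\label{eq:F}
\tau(x):=\sum_{k=1}^{2d}\frac{e^{2\pi i x_k}}{(2q+1)^k},
\qquad
F(x):=\prod_{j=1}^d e^{2\pi i\,u_j\operatorname{Im}\tau(x)}\,
\theta\bigl(u_j+iv_j-\tau(x)\bigr).
\end{equation}

\begin{theorem}\label{thm:zero}
Let $d,q\in\N$.
\begin{enumerate}
\item Any $d$ or fewer continuous quasiperiodic functions $\R^{2d}\to\C$ have
a common zero.
\item The function $F$ is smooth and quasiperiodic. On each coset
$x+q^{-1}\Z^{2d}$ it has at most $d$ zeros modulo $\Z^{2d}$.
\end{enumerate}
\end{theorem}

The second part is the new ingredient, and it replaces the whole general
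position argument. It holds because each of the $d$ factors of $F$ vanishes at
most once on a coset. It also gives more than Theorem \ref{thm:main} requires.
By Lemmas \ref{lem:frame} and \ref{lem:schwartz}, the single Schwartz window
$Z^{-1}F$, which depends only on $d$ and $q$, generates a frame along
\emph{every} union of more than $d$ cosets of $\Z^{2d}$ in $q^{-1}\Z^{2d}$.

\subsection{}
Several ideas below are borrowed. The reduction of Theorem \ref{thm:main} to
zeros of quasiperiodic functions and the final normalization follow
\cite{DLT}. A product of $d$ one-dimensional factors is used in
\cite[Section 3.2]{DLT} to produce $d+1$ quasiperiodic functions without a
common zero, but those functions are not shifts of one function, as the lattice
requires. Zak transforms with a single zero are classical; see \cite{Janssen}.
What we add is the displacement by $\tau(x)$.

The first part of Theorem \ref{thm:zero} is the common zero theorem
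\cite[Theorem 1.3]{DLT}. Our proof computes the same invariant as theirs, but
directly from the functions, so that no bundles or cohomology are needed. The
one-form that we use is known as the Berry connection \cite{Simon}, and the
calculation is the standard one behind Chern--Weil theory
\cite[Appendix C]{MS}, which Enstad \cite[Example 5.6]{Enstad} applied to a
single Zak transform. For this part we claim only the brevity of the argument.
A coordinate version of the same identity may well underlie the proof in
\cite{CP} or the Lean formalization accompanying \cite{DLT}; we have not
compared the details.

\section{Preliminaries}

Throughout, $H:=\Z^{2d}$ and $Q:=[0,1]^{2d}$, and \emph{periodic} means
$H$-periodic. The modulus of a quasiperiodic function is periodic.

\subsection{The Zak transform}
The facts in this subsection are standard \cite[Chapter 8]{Gro01}. By
Parseval's identity in $v$, the series defining $Zf$ converges in
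$L^2_{\mathrm{loc}}(\R^{2d})$ to a quasiperiodic function, and
$Z:L^2(\R^d)\to L^2(Q)$ is unitary. For $y=(a,b)\in\R^{2d}$ put
$$
(\Pi_ys)(u,v):=e^{2\pi i\,b\cdot u}s(u-a,v-b).
$$
Substitution shows that $\Pi_y$ preserves quasiperiodicity and that
$Z\pi(y)=\Pi_yZ$.

\begin{lemma}\label{lem:frame}
Let $\Lambda=\Gamma+H$, where $\Gamma$ is a finite set of points that are
distinct modulo $H$. For $g_1,\dots,g_r\in C_Z(\R^d)$ put
$$
W(x):=\sum_{\ell=1}^r\sum_{\gamma\in\Gamma}|Zg_\ell(x-\gamma)|^2.
$$
Then $\bigcup_{\ell=1}^r\mathbf G(g_\ell,\Lambda)$ is a frame if and only if
$W$ has no zero. It is a Parseval frame if $W\equiv1$.
\end{lemma}

\begin{proof}
For $h=(n,m)\in H$, the operator $\pi(\gamma+h)$ is a unimodular multiple of
$\pi(h)\pi(\gamma)$, and $\Pi_h$ multiplies quasiperiodic functions by
$e^{2\pi i(m\cdot u-n\cdot v)}$. Up to unimodular factors, the numbers
$\langle f,\pi(\gamma+h)g_\ell\rangle$, $h\in H$, are therefore the Fourier
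coefficients of $Zf\cdot\overline{\Pi_\gamma Zg_\ell}\in L^2(Q)$. Hence
$$
\sum_{\ell=1}^r\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g_\ell\rangle|^2
=\int_Q W\,|Zf|^2 .
$$
Both claims follow, since $Z$ is unitary and $W$ is continuous and periodic.
\end{proof}

\begin{lemma}\label{lem:schwartz}
If $G$ is smooth and quasiperiodic, then $g(u):=\int_{[0,1]^d}G(u,v)\,\dd v$
is a Schwartz function and $Zg=G$.
\end{lemma}

\begin{proof}
By quasiperiodicity, $\partial^\kappa g(u-n)$ is the $n$-th Fourier
coefficient of the smooth $\Z^d$-periodic function
$\partial_u^\kappa G(u,\cdot)$, for every multi-index $\kappa$. It thus decays
faster than any power of $|n|$, uniformly for $u\in[0,1]^d$. So
$g\in\mathcal S(\R^d)$, and $Zg(u,\cdot)$ is the Fourier series of
$G(u,\cdot)$.
\end{proof}

\subsection{Periodic forms}
We use smooth complex-valued differential forms on $\R^{2d}$, oriented by
$\dd u_1\wedge\dd v_1\wedge\dots\wedge\dd u_d\wedge\dd v_d$. A form is periodic
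if its coefficients are. A partial derivative of a periodic function has
integral zero over $Q$, so
\begin{equation}\label{eq:mean}
\int_Q\dd\eta=0\quad\text{for every periodic $(2d-1)$-form $\eta$.}
\end{equation}
If $\xi_j,\zeta_j$ are one-forms, then the products $\xi_j\wedge\zeta_j$
commute and have square zero, so
\begin{equation}\label{eq:power}
\Bigl(\sum_{j=1}^d\xi_j\wedge\zeta_j\Bigr)^d
=d!\;\xi_1\wedge\zeta_1\wedge\dots\wedge\xi_d\wedge\zeta_d .
\end{equation}

\section{Proof of Theorem \ref{thm:zero}}

\subsection{Existence of a common zero}
We evaluate one integral in two ways.

\begin{proof}[Proof of the first part of Theorem \ref{thm:zero}]
By adding zero functions we may assume that there are exactly $d$ functions.
Suppose that $s=(s_1,\dots,s_d):\R^{2d}\to\C^d$ has no zero.

\smallskip
\noindent\textbf{Step 1: smoothing.}
Let $\rho\in C_c^\infty(\R^{2d})$ be nonnegative with integral one, and put
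$$
\tilde s(x):=\int\rho(y)\,(\Pi_ys)(x)\,\dd y
=\int\rho(x-x')\,e^{2\pi i(v-v')\cdot u}s(x')\,\dd x',
$$
where $x'=(u',v')$. The first expression is quasiperiodic and the second is
smooth. As $y\to0$ we have $\Pi_ys\to s$ uniformly on $Q$. So if $\rho$ is
supported close enough to $0$, then $\tilde s$ has no zero in $Q$, and hence
none at all. Replacing $s$ by $\tilde s/|\tilde s|$, we may assume that $s$ is
smooth and $\sum_j\bar s_js_j=1$.

\smallskip
\noindent\textbf{Step 2: the integral.}
Define
$$
\alpha:=\frac1{2\pi i}\sum_{j=1}^d\bar s_j\,\dd s_j,
\qquad
\omega:=\sum_{j=1}^d\dd u_j\wedge\dd v_j .
$$
Translation by $(n,m)\in H$ multiplies $s$ by $e^{2\pi i\,n\cdot v}$, and so
adds $\sum_jn_j\,\dd v_j$ to $\alpha$. Therefore
$\beta:=\alpha-\sum_ju_j\,\dd v_j$ is periodic. The forms $\omega$ and
$\dd\alpha=\omega+\dd\beta$ are closed and periodic, and
$$
(\dd\alpha)^d-\omega^d
=\dd\Bigl(\beta\wedge\sum_{k=0}^{d-1}(\dd\alpha)^k\wedge\omega^{d-1-k}\Bigr).
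$$
By \eqref{eq:mean} and \eqref{eq:power} we get
$\int_Q(\dd\alpha)^d=\int_Q\omega^d=d!$. On the other hand, \eqref{eq:power}
also gives
$$
(\dd\alpha)^d=\frac{d!}{(2\pi i)^d}\,
\dd\bar s_1\wedge\dd s_1\wedge\dots\wedge\dd\bar s_d\wedge\dd s_d .
$$
Differentiating $\sum_j\bar s_js_j=1$ yields
$\sum_j(s_j\,\dd\bar s_j+\bar s_j\,\dd s_j)=0$. At every point this is a
nontrivial linear relation among the $2d$ factors. Thus $(\dd\alpha)^d=0$,
which is a contradiction.
\end{proof}

\subsection{A quasiperiodic function with few zeros on each coset}
Without $\tau$, the $j$-th factor of $F$ would depend only on $(u_j,v_j)$ and
could vanish at many points of a coset. The displacement $\tau$ distinguishes
these points, and it is too small to compensate for a nonzero step in the grid
$q^{-1}(\Z+i\Z)$.

\begin{lemma}\label{lem:tau}
If $x-y\in q^{-1}H\setminus H$, then $0<|\tau(x)-\tau(y)|<1/q$.
\end{lemma}

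\begin{proof}
Put $\varepsilon=1/(2q+1)$. For $p\ge0$, the terms of $\tau(x)-\tau(y)$ with
index $k>p$ have total modulus less than
$2\sum_{k=p+1}^\infty\varepsilon^k=\varepsilon^p/q$. The case $p=0$ is the
upper bound. Now let $p$ be the first index with $x_p-y_p\notin\Z$. The terms
with $k<p$ vanish. Since $x_p-y_p$ has distance at least $1/q$ from $\Z$, the
$p$-th term has modulus
$2\varepsilon^p|\sin\pi(x_p-y_p)|\ge4\varepsilon^p/q$. The later terms cannot
cancel it.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:zero}]
The function $F$ is smooth because $\theta$ and $\tau$ are. Since $\tau$ is
periodic, translation by $(n,m)\in H$ multiplies the $j$-th factor in
\eqref{eq:F} by
$$
e^{2\pi i\,n_j\operatorname{Im}\tau(x)}\,
e^{2\pi i\,n_j(v_j-\operatorname{Im}\tau(x))}=e^{2\pi i\,n_jv_j}.
$$
So $F$ is quasiperiodic.

For $0\le a\le1$ we have $\theta(a+ib)=\varphi(a)+\varphi(1-a)e^{2\pi ib}$. As
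$\varphi$ is nonnegative and strictly decreasing on $[0,1]$, this vanishes only
if $a=\frac12$ and $b\in\frac12+\Z$. Hence any two zeros of $\theta$ differ by
an element of $\Z+i\Z$.

Suppose that $F$ has $d+1$ zeros in one coset of $q^{-1}H$, distinct modulo
$H$. By the pigeonhole principle, one factor, say the $j$-th, vanishes at two
of them, $x=(u,v)$ and $y=(u',v')$. Then
$$
\tau(x)-\tau(y)\in(u_j-u_j')+i(v_j-v_j')+\Z+i\Z\subseteq q^{-1}(\Z+i\Z).
$$
This contradicts Lemma \ref{lem:tau}, because every nonzero element of
$q^{-1}(\Z+i\Z)$ has modulus at least $1/q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Since $\mathcal S(\R^d)\subset C_Z(\R^d)$, statement (3) implies (1). It
remains to prove that (1) implies (2) and that (2) implies (3).

\subsection{Reduction to the integer lattice}
The unitary operator $Uf(t):=|\det A|^{1/2}f(At)$ maps $\mathcal S(\R^d)$ onto
itself and satisfies $U\pi(a,b)=\pi(A^{-1}a,A^Tb)U$. The linear map
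$(a,b)\mapsto(A^{-1}a,A^Tb)$ sends $L\times L^*$ to $H$ and preserves indices.
To reduce both implications to $L=\Z^d$, we therefore only have to check that
$U$ maps $C_Z(\R^d)$ into itself.

As $A$ is rational, there is $p\in\N$ with $p\Z^d\subseteq L$. Let $R$ be a set
of representatives of the finite group $L/p\Z^d$, and let
$K=\{0,\dots,p-1\}^d$. Averaging $Zf(u,v+k/p)$ over $k\in K$ retains exactly
the terms of the Zak series with $n\in p\Z^d$. Hence, for compactly supported
$f\in L^2(\R^d)$,
\begin{align*}
|\det A|^{-1/2}\,Z(Uf)(A^{-1}u,A^Tv)
&=\sum_{l\in L}f(u-l)e^{2\pi i\,l\cdot v}\\
&=p^{-d}\sum_{a\in R}\sum_{k\in K}e^{2\pi i\,a\cdot v}\,Zf(u-a,v+k/p).
\end{align*}
The first and last expressions define continuous maps from $L^2(\R^d)$ to
$L^2_{\mathrm{loc}}(\R^{2d})$, so they agree almost everywhere for every
$f\in L^2(\R^d)$. The last one is a finite sum, which is continuous whenever
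$Zf$ is.

For the rest of the proof, $\Lambda\supseteq H$ and $\Gamma$ is a set of $N$
representatives of $\Lambda/H$.

\subsection{Necessity}
This direction uses the first part of Theorem \ref{thm:zero}.

\begin{proof}[Proof that (1) implies (2)]
The $rN$ functions $\Pi_\gamma Zg_\ell$, with $\gamma\in\Gamma$ and
$1\le\ell\le r$, are continuous and quasiperiodic. By Lemma \ref{lem:frame}
they have no common zero. Hence $rN>d$.
\end{proof}

\subsection{Construction of the Parseval windows}
The windows are normalized shifts of the function $F$ in \eqref{eq:F}, taken
with $q=rN$.

\begin{proof}[Proof that (2) implies (3)]
Since $\Lambda/H$ has order $N$, we have $\Lambda\subseteq N^{-1}H$. The points
$\mu_\ell:=(\ell/q,0,\dots,0)\in\R^{2d}$, $1\le\ell\le r$, are distinct modulo
$N^{-1}H$. Thus the $rN$ points $\mu_\ell+\gamma$, with $\gamma\in\Gamma$, lie
in $q^{-1}H$ and are distinct modulo $H$. As $rN>d$, the second part of Theorem
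\ref{thm:zero} gives
$$
M(x):=\sum_{\ell=1}^r\sum_{\gamma\in\Gamma}|F(x-\mu_\ell-\gamma)|^2>0,
\qquad x\in\R^{2d}.
$$
The function $M$ is smooth. It is also $\Lambda$-periodic, because $|F|$ is
periodic and translation by an element of $\Lambda$ permutes $\Lambda/H$. So
$M^{-1/2}\,\Pi_{\mu_\ell}F$ is smooth and quasiperiodic. By Lemma
\ref{lem:schwartz}, it is the Zak transform of the Schwartz function
\begin{equation}\label{eq:windows}
g_\ell(u):=\int_{[0,1]^d}
\frac{F\bigl((u,v)-\mu_\ell\bigr)}{\sqrt{M(u,v)}}\,\dd v .
\end{equation}
Using $M(x-\gamma)=M(x)$, we obtain
$$
\sum_{\ell=1}^r\sum_{\gamma\in\Gamma}|Zg_\ell(x-\gamma)|^2
=\frac1{M(x)}\sum_{\ell=1}^r\sum_{\gamma\in\Gamma}|F(x-\mu_\ell-\gamma)|^2=1 .
$$
By Lemma \ref{lem:frame}, the windows \eqref{eq:windows} generate a Parseval
frame along $\Lambda$.
\end{proof}

Theorem \ref{thm:conj} is the case $r=1$, $L=\Z^d$ and
$\Lambda=\Z^{2d-1}\times\frac12\Z$, for which $D(\Lambda)=N=2\le d$.

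\end{document}
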